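# Braid stability from one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves and Meiwes proved that the braid formed by nondegenerate fixed points of a Hamiltonian surface diffeomorphism survives Hofer-small perturbations. We give a short proof. The Cauchy–Binet formula over a group ring selects Floer cylinders that run from the old orbits to distinct new ones and back. The pairs of these round trips form a null-homologous cycle in $\Sigma\times\Sigma$, so by positivity of intersections no two strands meet. The argument is the same for all surfaces and all homotopy classes, and it gives the optimal constant.

## 1. Introduction

Let $(\Sigma,\omega)$ be a closed connected surface with an area form, and let $S^1=\mathbb R/\mathbb Z$. For $H:S^1\times\Sigma\to\mathbb R$ define $X_H$ by $\omega(X_H,\cdot)=-dH_t$, let $\phi_H^t$ be its flow, and put
$$\|H\|=\int_0^1(\max H_t-\min H_t)\,dt .$$
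The Hofer distance $d(\phi,\psi)$ is the infimum of $\|F\|$ over all $F$ generating $\phi^{-1}\psi$.

An *orbit* means a 1-periodic orbit, and $H$ is *nondegenerate* if all its orbits are. Distinct orbits $\gamma_1,\dots,\gamma_k$ define a loop in the space $\mathrm{Conf}_k(\Sigma)$ of $k$-tuples of distinct points. This loop is their *braid*. Two braids are *isotopic* if the loops are freely homotopic.

A *capping* $w$ of a loop $\gamma$ is a spanning disc if $\gamma$ is contractible, and otherwise a cylinder from a reference loop. The action is
$$\mathcal A_H(\gamma,w)=\int_0^1H(t,\gamma(t))\,dt-\int w^*\omega .$$
For homotopic orbits, let $\Delta(\gamma,\gamma')$ be the least absolute difference of their actions over all cappings. A set $Y$ of orbits in one free homotopy class is *$\varepsilon$-isolated* if:

- $\Delta(\gamma,\gamma')\notin(0,\varepsilon)$ for all orbits $\gamma,\gamma'$ in that class;
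- $\gamma\in Y$ and $\Delta(\gamma,\gamma')=0$ imply $\gamma'\in Y$.

**Theorem (Alves–Meiwes [AM, Theorem 1]).** *Let $H$ be nondegenerate and normalized to have mean zero, and let $Y$ be $100\varepsilon$-isolated. If $\Sigma=S^2$, assume that its area is $8$ and that $\varepsilon<1/400$. Then every nondegenerate Hamiltonian diffeomorphism $\psi$ with $d(\phi_H^1,\psi)<\varepsilon$ is generated by a normalized Hamiltonian that has a set of orbits whose braid is isotopic to that of $Y$.*

One convention is implicit here. Let $\tau\in(0,\infty]$ be the least positive difference between the areas of two cappings of an orbit in $Y$. The proof in [AM] uses $\varepsilon\le\tau$. This follows from the stated hypotheses except in one situation on the torus, where the statement is false without it (Sections 4.1 and 5). We read the theorem with this convention.

### The result proved here

To cover the disc, we also allow $\Sigma=\mathbb C$ with its standard form. In that case we fix $c\notin2\pi\mathbb Z$ and $c'\in\mathbb R$. Outside a compact set, all Hamiltonians equal $c|z|^2/2+c'$ and all complex structures are standard. All cylinders are required to be bounded.

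Fix a loop $J=(J_t)$ of $\omega$-compatible complex structures. For a finite set $Y$ of orbits of $H$, let $\hbar=\hbar(H,J,Y)$ be the infimum of the energies of the non-stationary Floer cylinders of $(H,J)$ with at least one end in $Y$. If $\Sigma=S^2$, replace this number by its minimum with the area of $\Sigma$.

**Theorem A.** *Let $Y=\{\gamma_1,\dots,\gamma_k\}$ be any set of nondegenerate orbits of any Hamiltonian $H$. Then $\hbar>0$, and every nondegenerate $K$ with $\|K-H\|<\hbar$ has distinct orbits $\sigma_1,\dots,\sigma_k$ whose braid is isotopic to that of $Y$.*

*If $\Sigma=\mathbb C$ and also $\|K-H\|<\varepsilon$, they can be chosen with $|\mathcal A_K(\sigma_i)-\mathcal A_H(\gamma_i)|<\varepsilon$.*

Section 4 deduces the Alves–Meiwes theorem with $1$ in place of $100$. It also deduces their other braid stability statements, Theorems 2, 3, 1\*, 2\* and 2.5. Their application to entropy combines Theorem 2.5 with a separate approximation theorem, which we do not reprove.

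### Previous proofs

- **Alves and Meiwes [AM]** use Floer homology in action windows, one action level at a time. They select cylinders by an inductive lemma in linear algebra and concatenate them until a permutation becomes trivial. For closed surfaces they then prove disjointness in four separate cases, depending on the genus and the homotopy class.
- **Hutchings [H]** treats periodic orbits of general area-preserving maps. He uses neck stretching, the index theory and partition conditions of embedded contact homology (ECH), and a parity argument.
- **Alves, Meiwes and Sohn [AMS]** adapt the argument of [AM] to a spectral distance. For orbits in one homotopy class they obtain stability up to a Floer-theoretic action gap, without the factor $100$.
- **Grunder [G]** allows arbitrary homotopy classes and obtains a different stability radius, suited to large perturbations. He counts corners of cubes of Floer cylinders and analyses the asymptotic linking of cylinders that break at the same orbit.

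The last three papers also prove results that are not claimed here.

### What is new

The difficulty is to find cylinders that both end at distinct orbits and have intersection number zero. Our contribution is a short way to do this.

1. One determinant over a group ring forces distinct ends and records the *total* homology class of the selected cylinders (Lemma 2). Cylinders with a common end are never compared, and action levels are never separated.
2. The Künneth formula shows that this total class is all one needs (Lemma 3). This replaces the repeated concatenation and the whole case analysis.

No Floer complex, ECH index or asymptotic linking number appears. The analysis consists of the textbook facts in Section 2.

Several ideas are borrowed. The round trip and the use of positivity come from [AM]; see also [BGVW]. Lemma 1 is Floer's continuation argument [F] in the small-energy form of Chekanov [C] and Oh [O]. Hutchings applied such a cobordism to braids, and he also works with total homology classes. The cancellation inside the Cauchy–Binet formula is the algebraic counterpart of the swapping symmetry in [H] and [G].

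## 2. Standard facts

A *datum* $D=(G,I)$ is a family of functions $G_{s,t}$ and compatible complex structures $I_{s,t}$ on $\Sigma$, for $(s,t)\in\mathbb R\times S^1$, that is independent of $s$ near each end. Its *solutions* are the maps $u:\mathbb R\times S^1\to\Sigma$ with
$$\partial_su+I(\partial_tu-X_G(u))=0,\qquad E(u):=\iint|\partial_su|^2\,ds\,dt<\infty. \tag{1}$$
A solution is *stationary* if $\partial_su=0$. It goes *from $x$ to $y$* if it tends to the orbit $x$ as $s\to-\infty$ and to the orbit $y$ as $s\to+\infty$. In that case put
$$e(u)=\int u^*\omega+\int_0^1G_{-\infty,t}(x(t))\,dt-\int_0^1G_{+\infty,t}(y(t))\,dt .$$
Also put $\kappa(G)=\iint\max_\Sigma\partial_sG\,ds\,dt$. Integrating $|\partial_su|^2=\omega(\partial_su,\partial_tu)-dG_{s,t}(\partial_su)$ gives
$$0\le E(u)=e(u)+\iint(\partial_sG)(u)\,ds\,dt\le e(u)+\kappa(G). \tag{2}$$

If $x$ and $y$ are nondegenerate, then $u$ has a Fredholm index, and it is *regular* if the linearized operator is onto. Both $e$ and the index depend only on the homotopy class relative to the ends, and both add under concatenation.

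If a datum $D^-$ ends where a datum $D^+$ begins, then for large $R$ we write $D_R$ for the datum equal to $D^-(s+R)$ for $s\le0$ and to $D^+(s-R)$ for $s\ge0$.

For (F1)–(F3) see [S, Lectures 1–3], [AD, Chapters 6, 8, 9, 11] and [FHS]. They hold in every dimension, and contractibility of the orbits plays no role in them.

**(F1) Transversality.** We consider solutions between given finite sets of nondegenerate orbits.

- For an $s$-independent datum, stationary solutions are regular of index $0$.
- For nondegenerate $K$ and generic $J'=(J'_t)$, the non-stationary solutions of $(K,J')$ have index $\ge1$.
- After an arbitrarily $C^\infty$-small, compactly supported perturbation of a datum, all its solutions are regular. They then have index $\ge0$, and those of index $0$ are isolated.
- A path of data $D^\lambda$, $\lambda\in[0,1]$, with fixed limits at $s=\pm\infty$, can likewise be perturbed, keeping $D^0$ and $D^1$, so that the following holds. In each homotopy class of index $0$ whose solutions for $D^0$ and $D^1$ are regular, the pairs $(\lambda,u)$ form a 1-manifold whose boundary is the part over $\lambda=0,1$.

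**(F2) Compactness.** Let $u_n$ be solutions for a fixed datum, for data on a path, or for $D_{R_n}$ with $R_n\to\infty$. Suppose $\sup E(u_n)$ is finite, and less than the area if $\Sigma=S^2$. Then every sequence of $s$-translates of the $u_n$ has a $C^\infty_{\rm loc}$-convergent subsequence.

If the $s$-independent Hamiltonians involved are nondegenerate, a subsequence converges to a *broken solution*. This is a chain with matching ends. It consists of one solution for the limiting datum (in the third case, one for $D^-$ and one for $D^+$) and finitely many non-stationary solutions of the $s$-independent equations. Its total energy is at most $\sup E(u_n)$, and its concatenation is homotopic to $u_n$ for large $n$. If it has only one piece, the subsequence converges in the space of solutions.

**(F3) Gluing.** Let $u$ from $x$ to $y$ and $v$ from $y$ to $z$ be regular index $0$ solutions for $D^-$ and $D^+$, with $x,y,z$ nondegenerate. For large $R$ there is a regular solution $u\#_Rv$ for $D_R$ that converges to $(u,v)$ as $R\to\infty$. Any sequence of solutions for $D_{R_n}$ converging to $(u,v)$ eventually equals $u\#_{R_n}v$.

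**(F4) Positivity.** If $u\ne u'$ solve the same equation (1) on a surface, the points where $u(s,t)=u'(s,t)$ are isolated. At each of them, $u-u'$ has positive local degree in an oriented chart.

Indeed, $\xi=u-u'$ satisfies a linear equation $\partial_s\xi+I\partial_t\xi+C\xi=0$. By the similarity principle [FHS, Theorem 2.2], it is locally a holomorphic function multiplied by a continuous matrix of positive determinant.

These facts also hold on $\mathbb C$. Outside a large disc $X_G(z)=\mathrm icz$, so there are no orbits there, and (1) says that $\exp(cs)\,u$ is holomorphic. Thus $\log|u|$ is harmonic there, and the maximum principle confines all solutions to that disc.

## 3. Proof of Theorem A

We first assume that $H$ is nondegenerate, as in the Alves–Meiwes theorem. The last part of this section removes that assumption and shows that $\hbar>0$.

Choose $J'$ for $K$ as in (F1). Let $\chi:\mathbb R\to[0,1]$ be smooth and nondecreasing, equal to $0$ for $s\le-1$ and to $1$ for $s\ge1$. Put
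$$G^-=H+\chi(s)(K-H),\qquad G^+=H+\chi(-s)(K-H).$$
Then $\kappa(G^-)+\kappa(G^+)=\|K-H\|$. Complete these to a datum $D^-$ from $(H,J)$ to $(K,J')$ and a datum $D^+$ going back. Perturb both as in (F1), so slightly that $a=\kappa(G^-)$ and $b=\kappa(G^+)$ still satisfy
$$a+b<\hbar .$$
Define

- $U$: the index $0$ solutions $u$ for $D^-$ that start in $Y$ and have $e(u)\le b$;
- $V$: the index $0$ solutions $v$ for $D^+$ that end in $Y$ and have $e(v)\le a$.

Choose closed 1-forms $\alpha_1,\dots,\alpha_m$ representing a basis of $H^1(\Sigma;\mathbb R)$. The *weight* of a cylinder is
$$\operatorname{wt}(u)=\Big(e(u),\ \int_{u(\cdot,0)}\alpha_1,\ \dots,\ \int_{u(\cdot,0)}\alpha_m\Big)\in\mathbb R^{1+m}.$$
It is invariant under homotopy relative to the ends and adds under concatenation.

### Step 1. Counting round trips

**Lemma 1.** *The sets $U$ and $V$ are finite. Let $g=(g_0,\dots,g_m)$ with $g_0\le0$. Consider the pairs $(u,v)\in U\times V$ of total weight $g$ in which $u$ goes from $\gamma_i$ to some orbit and $v$ goes from that orbit to $\gamma_j$. Their number is odd if and only if $i=j$ and $g=0$.*

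*Proof.* The definition of $\hbar$ has the following consequence.

$(*)$ A broken solution of energy less than $\hbar$ has no non-stationary $(H,J)$-piece at an end lying in $Y$.

By (2), the elements of $U$ and $V$ have energy at most $a+b<\hbar$. A broken limit of them has no $(H,J)$-piece by $(*)$. It has no $(K,J')$-piece because the indices add up to $0$. So $U$ and $V$ are compact and discrete, hence finite.

Call a cylinder from $\gamma_i$ to $\gamma_j$ *admissible* if it has index $0$ and $e\le0$. The Hamiltonian $G_R$ of $D_R$ has $\kappa(G_R)=a+b$, so admissible solutions for $D_R$ have energy at most $a+b$. For the same two reasons as above, any broken limit of them as $R\to\infty$ is a pair $(u,v)$ of index $0$ solutions, and $e(u)+e(v)\le0$. By (2) we have $e(u)\ge-a$ and $e(v)\ge-b$, so $(u,v)\in U\times V$.

Fix a large $R$. By (F3), the admissible solutions for $D_R$ are regular, and those of weight $g$ correspond bijectively to the pairs in the statement.

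Now join the constant datum $(H,J)$ to $D_R$ by a path with Hamiltonians $H+\lambda(G_R-H)$. Perturb it as in (F1), keeping $\kappa<\hbar$ along the path. By (2), (F2) and $(*)$, the admissible solutions along the path form a compact 1-manifold, on which the weight is locally constant. So the numbers of admissible solutions of weight $g$ at $\lambda=0$ and $\lambda=1$ have the same parity.

At $\lambda=0$ we have $E=e\le0$, so every admissible solution is stationary. There is exactly one, of weight $0$, if $i=j$, and there is none otherwise. ∎

### Step 2. The determinant

**Lemma 2.** *There are distinct orbits $\sigma_1,\dots,\sigma_k$ of $K$, a permutation $\pi$, solutions $u_i\in U$ from $\gamma_i$ to $\sigma_i$, and solutions $v_i\in V$ from $\sigma_i$ to $\gamma_{\pi(i)}$, such that*
$$\sum_{i=1}^k\big(\operatorname{wt}(u_i)+\operatorname{wt}(v_i)\big)=0. \tag{3}$$

*Proof.* Work in the commutative group ring $\mathbb F_2[\mathbb R^{1+m}]$, with monomials $T^g$. For each orbit $y$ of $K$ put
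$$A_{iy}=\sum_{u\in U\text{ from }\gamma_i\text{ to }y}T^{\operatorname{wt}(u)},\qquad B_{yj}=\sum_{v\in V\text{ from }y\text{ to }\gamma_j}T^{\operatorname{wt}(v)} .$$
Lemma 1 says that $AB=\mathrm{Id}+N$, where every monomial $T^g$ in $N$ has $g_0>0$. Hence the coefficient of $T^0$ in $\det(AB)$ is $1$. By the Cauchy–Binet formula,
$$\det(AB)=\sum_S\det(A_S)\det(B_S),$$
where $S$ runs over the $k$-element sets of orbits of $K$, and $A_S$, $B_S$ are the corresponding square submatrices. Expand the right side into products of monomials. At least one product equals $T^0$, and its factors give the required cylinders. ∎

### Step 3. The strands do not meet

Let $w_i:[0,1]\times S^1\to\Sigma$ be the concatenation of the compactified cylinders $u_i$ and $v_i$. It runs from $\gamma_i$ to $\gamma_{\pi(i)}$. Since $\pi$ permutes the indices, and also the ordered pairs of distinct indices, the chains
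$$W=\sum_iw_i\ \text{ in }\Sigma,\qquad Z=\sum_{i\ne j}(w_i,w_j)\ \text{ in }\Sigma\times\Sigma$$
are 2-cycles.

**Lemma 3.** *$[Z]=0$ in $H_2(\Sigma\times\Sigma;\mathbb R)$.*

*Proof.* For this computation, homotope the $w_i$ relative to the boundary so that they are smooth and independent of $s$ near it. In the first coordinate of (3) the Hamiltonian terms cancel, leaving $\int_W\omega=0$. So $[W]=0$ in $H_2(\Sigma;\mathbb R)$.

By the Künneth formula, $H^2(\Sigma\times\Sigma;\mathbb R)$ is spanned by $\mathrm{pr}_1^*\omega$, $\mathrm{pr}_2^*\omega$ and the forms $\mathrm{pr}_1^*\alpha_p\wedge\mathrm{pr}_2^*\alpha_q$. The first two integrate over $Z$ to $(k-1)\int_W\omega=0$.

For the others, put $\hat\alpha_p=\sum_iw_i^*\alpha_p$. This closed form equals $\sum_i\gamma_i^*\alpha_p$ near both boundary circles, so it descends to the torus obtained by identifying them. By (3), its period over the circle $t=0$ vanishes. Thus every $\hat\alpha_p$ is cohomologous to a multiple of $dt$, and
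$$\int_Z\mathrm{pr}_1^*\alpha_p\wedge\mathrm{pr}_2^*\alpha_q=\int\hat\alpha_p\wedge\hat\alpha_q-\int_W\alpha_p\wedge\alpha_q=0-0=0.\qquad∎$$

So $Z$ has intersection number zero with the diagonal. The $\gamma_i$ are distinct and so are the $\sigma_i$, hence there are no intersections near the ends of the cylinders. The intersections are therefore the points where $u_i(s,t)=u_j(s,t)$ or $v_i(s,t)=v_j(s,t)$ with $i\ne j$. By (F4) there are finitely many, and they all count with the same sign. Hence there are none.

The loops $t\mapsto(u_1(s,t),\dots,u_k(s,t))$, for $s\in[-\infty,\infty]$, thus lie in $\mathrm{Conf}_k(\Sigma)$. They form an isotopy from the braid of $Y$ to the braid of $\sigma_1,\dots,\sigma_k$.

On $\mathbb C$ we have $a,b\ge0$, because $\partial_sG^\pm=0$ near infinity. Moreover $\mathcal A_H(\gamma_i)-\mathcal A_K(\sigma_i)=e(u_i)\in[-a,b]$. The action estimate follows by arranging $a+b<\varepsilon$.

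### Degenerate $H$, and positivity of $\hbar$

Choose $\delta>0$ below the injectivity radius, such that no other orbit of $H$ is within $C^0$-distance $\delta$ of any $\gamma_i$. By local compactness, the translates of a solution along an end subconverge to solutions of zero energy, that is, to orbits. So an end that stays within $\delta$ of $\gamma_i$ converges to $\gamma_i$.

Suppose the $u_n$ satisfy the energy bound of (F2), start at $\gamma_i$, and solve the equation of $(H,J)$ for $s\le S_n$. Suppose they first reach distance $\delta$ from $\gamma_i$ at times $s_n$ with $S_n-s_n\to\infty$. Then the translates $u_n(\cdot+s_n,\cdot)$ subconverge to a solution of $(H,J)$ that starts at $\gamma_i$ and has distance $\delta$ from it at $s=0$. This limit is non-stationary, so
$$\liminf E(u_n)>0\quad\text{and}\quad\liminf E(u_n)\ge\hbar. \tag{4}$$
The same holds at positive ends.

A non-stationary solution of $(H,J)$ with an end at $\gamma_i$ must reach distance $\delta$. Otherwise it is homotopic to the stationary one and has $E=e=0$. So the first inequality in (4) gives $\hbar>0$.

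Nondegeneracy of $H$ away from $Y$ was used only in applying (F2), at ends in $Y$, to sequences with $\sup E(u_n)<\hbar$. By the second inequality in (4), such a sequence stays within $\delta$ of $\gamma_i$ for $s\le S_n-L$, with $L$ independent of $n$, and similarly at positive ends. These ends approach no other orbit, so the compactness argument applies unchanged. This completes the proof of Theorem A. ∎

## 4. The theorems of Alves and Meiwes

Suppose $d(\phi_H^1,\psi)<\varepsilon$. Choose $F$ generating $(\phi_H^1)^{-1}\psi$ with $\|F\|<\varepsilon$. Take it normalized on a closed surface and compactly supported on the disc. Reparametrize time so that $F_t=0$ near $t=0$. Then
$$K_t=H_t+F_t\circ(\phi_H^t)^{-1}$$
generates $\psi$, has the same normalization or boundary behaviour as $H$, and satisfies $\|K-H\|<\varepsilon$.

### 4.1. Closed surfaces

Let $Y$ be $\varepsilon$-isolated. The energy of a non-stationary solution of $(H,J)$ with ends $\gamma\in Y$ and $\gamma'$ is a positive difference of their actions. It is at least $\varepsilon$ if $\Delta(\gamma,\gamma')\neq0$, and at least $\tau$ otherwise. On $S^2$, the number $\tau$ is the area. Hence
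$$\hbar\ge\min(\varepsilon,\tau).$$
For $\varepsilon\le\tau$, Theorem A now gives **Theorem 1 of [AM]**, with $\varepsilon$-isolation in place of $100\varepsilon$-isolation.

Let us compare $\varepsilon\le\tau$ with their hypotheses. On $S^2$ it holds because $1/400<8$. On other surfaces $\tau=\infty$, except for non-contractible orbits on the torus. There, any pair of orbits in the class with $\Delta\ne0$ gives $\varepsilon\le\Delta\le\tau/2$. Only the case in which $\Delta$ vanishes identically remains, and Section 5 shows that a bound on $\varepsilon$ is then necessary.

Their Theorem 1\* assumes that no non-stationary cylinder of energy less than $100\varepsilon$ has an end in $Y$. This gives $\hbar\ge\varepsilon$ directly.

Their Theorem 2.5 says that homotopic nondegenerate orbits of an arbitrary $H$ are stable under sufficiently small nondegenerate perturbations. On closed surfaces this follows from $\hbar>0$.

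### 4.2. The disc

An isotopy in $\mathbb C$ between braids in the open unit disc $\mathbb D$ gives an isotopy in $\mathbb D$. To see this, compose with an embedding $\mathbb C\to\mathbb D$ that is the identity on a smaller disc containing both braids.

**Rotations near the boundary (Theorems 2 and 2\*).** These are the statements of Theorems 1 and 1\* for Hamiltonians equal to $c(|z|^2-1)/2$ near $\partial\mathbb D$. Nondegeneracy forces $c\notin2\pi\mathbb Z$. Extending by the same formula to $\mathbb C$ adds no orbits, and Section 4.1 applies with $\tau=\infty$.

**Compact support.** Extend $H$ and $K$ by zero. Let $\rho$ be a smooth function of $|z|^2/2$ that vanishes on $\overline{\mathbb D}$, with derivative in $(0,1]$ for $|z|>1$ and equal to $1$ for $|z|\ge2$. Then $H+\rho$ and $K+\rho$ have no orbits outside $\overline{\mathbb D}$.

Put $\hbar=\hbar(H+\rho,J,Y)$ and suppose $\|K-H\|<\varepsilon'<\hbar$. Choose nondegenerate $K_n\to K+\rho$ in $C^\infty$, with perturbations supported in $|z|\le2$. For large $n$, Theorem A gives orbits $\sigma_i^n$ of $K_n$ whose braid is isotopic to that of $Y$. A subsequence converges to orbits $\sigma_i$ of $K$ with
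$$|\mathcal A_K(\sigma_i)-\mathcal A_H(\gamma_i)|\le\varepsilon'.$$
If $\sigma_i$ is nondegenerate, then $K_n$ has only one orbit near it, so $\sigma_j\ne\sigma_i$ for $j\ne i$.

*Theorem 3* assumes isolation, that the $\gamma_i$ have nonzero action, and that all orbits of $H$ and $K$ with nonzero action are nondegenerate. Again $\varepsilon$-isolation suffices. Ends of solutions subconverge to orbits, so energies are still action differences and $\hbar\ge\varepsilon$. Comparison with a constant orbit near $\partial\mathbb D$ gives $|\mathcal A_H(\gamma_i)|\ge\varepsilon$. Take $\varepsilon'<\varepsilon$. Then the $\sigma_i$ have nonzero action, so they are nondegenerate and distinct. Their braid is isotopic to that of the $\sigma_i^n$ for large $n$.

*Theorem 2.5 for the disc* assumes about $\psi$ only that its fixed points in the interior of its support are nondegenerate. Now the points $p_i=\sigma_i(0)$ may coincide, and we separate them as follows.

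Let $\phi^t$ be the flow of $K+\rho$, and extend $\psi$ as $\phi^1$. A degenerate $p_i$ is a limit of points of $\mathbb D$ near which $\psi$ is the identity, so $D\psi(p_i)=\mathrm{Id}$. Write the flow of $K_n$ as $\phi^th_n^t$, where $h_n^t\to\mathrm{id}$ in $C^1$.

Take small discs $B_i$ of equal radius centred at the $p_i$, and let $Q=\mathrm{Conf}_k(\mathbb C)\cap\prod_iB_i$. This set is connected. For large $n$, every convex combination $f$ of $\mathrm{id}$, $\psi^{-1}$ and $h_n^t$, applied to each coordinate, maps $Q$ into $\mathrm{Conf}_k(\mathbb C)$. Indeed, different discs have disjoint images, and $\|Df-\mathrm{Id}\|<1$ on a repeated disc. So the loops
$$b_x(t)=\phi^t\big((1-t)x+t\psi^{-1}(x)\big),\qquad x\in Q,$$
are mutually isotopic braids.

For $x=(\sigma_i^n(0))_i$ we have $h_n^1(x)=\psi^{-1}(x)$. Interpolating linearly to $h_n^t(x)$ inside the parentheses deforms $b_x$ into the braid of the $\sigma_i^n$. On the other hand, $Q$ contains a tuple $x$ of fixed points of $\psi$ in $\mathbb D$, and for this tuple $b_x$ is a braid of orbits of $K$. This proves stability with radius $\hbar>0$. ∎

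## 5. Two examples

Both examples are on $T^2=\mathbb R^2/\mathbb Z^2$ with $\omega=dx\wedge dy$.

**The constant is optimal.** Let $f$ and $g$ be Morse functions on the circle whose critical values, in cyclic order, are $0,3,2,5$ and $0,10$. Given $\eta>0$, fill in the valley of $f$ at height $2$ to get a Morse function $\tilde f$ with two critical points and $\|\tilde f-f\|\le1+\eta$.

For small $\lambda>0$, the Hamiltonians $H=\lambda(f(x)+g(y))$ and $K=\lambda(\tilde f(x)+g(y))$ are nondegenerate and have only constant orbits. The eight orbits of $H$ are $\lambda$-isolated, so $\hbar\ge\lambda$. But $K$ has only four orbits, and $\|K-H\|\le(1+\eta)\lambda$. Thus $\hbar$ in Theorem A cannot be replaced by $C\hbar$ for any $C>1$.

**A bound on $\varepsilon$ is needed on the torus.** Choose functions $f,g$ of mean zero on the circle such that:

- $f'$ and $g'$ have no integer critical values;
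- $f$ has exactly two critical points, whose values differ by $1$;
- $g'=1$ at exactly two points $x_1<x_2$ of a period, and $\int_{x_1}^{x_2}(g'-1)\,dx=1$.

Let $H$ generate the time-one flow of $g(x)$ followed by that of $f(y)$. The fixed points are given by $g'(x),f'(y)\in\mathbb Z$. The linearization there has trace $2-f''g''\ne2$, so $H$ is nondegenerate.

There are four orbits in the class $(0,1)$, given by $g'(x)=1$ and $f'(y)=0$. Up to a constant their actions are $g(x)-x+f(y)$ modulo $\mathbb Z$, and these all agree. So $\Delta$ vanishes identically, and the four orbits are literally $100\varepsilon$-isolated for every $\varepsilon$.

Yet the time-one map of a small Morse function has only contractible orbits. This holds for every Hamiltonian generating it, because Hamiltonian loops on $T^2$ have contractible orbits. So the conclusion fails for large $\varepsilon$.

## References

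[AM] M. R. R. Alves, M. Meiwes, *Braid stability and the Hofer metric*, Ann. H. Lebesgue 7 (2024), 521–581. Statements and numbering here refer to arXiv:2112.11351, December 2021.

[AMS] M. R. R. Alves, M. Meiwes, B. Sohn, *Robustness of topological entropy under small area deformations*, arXiv:2608.31132.

[AD] M. Audin, M. Damian, *Morse Theory and Floer Homology*, Springer, 2014.

[BGVW] J. B. van den Berg, R. Ghrist, R. Vandervorst, W. Wójcik, *Braid Floer homology*, J. Differential Equations 259 (2015), 1663–1721.

[C] Yu. Chekanov, *Lagrangian intersections, symplectic energy, and areas of holomorphic curves*, Duke Math. J. 95 (1998), 213–226.

[F] A. Floer, *Symplectic fixed points and holomorphic spheres*, Comm. Math. Phys. 120 (1989), 575–611.

[FHS] A. Floer, H. Hofer, D. Salamon, *Transversality in elliptic Morse theory for the symplectic action*, Duke Math. J. 80 (1995), 251–292.

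[G] N. Grunder, *Braid stability and a Floer theory of braid isotopies*, arXiv:2609.34961.

[H] M. Hutchings, *Braid stability for periodic orbits of area-preserving surface diffeomorphisms*, arXiv:2303.07133.

[O] Y.-G. Oh, *Gromov–Floer theory and disjunction energy of compact Lagrangian embeddings*, Math. Res. Lett. 4 (1997), 895–905.

[S] D. Salamon, *Lectures on Floer homology*, in Symplectic Geometry and Topology, IAS/Park City Math. Ser. 7, Amer. Math. Soc., 1999, 143–229.
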